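# Adjoining adjoints in all dimensions: a zigzag formula for (∞,n)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $(\infty,n)$-category, $n\le\infty$, and let $W$ be any collection of cells of $X$ of any positive dimensions. We describe the higher category obtained by freely adjoining right adjoints to the cells of $W$. Its hom-categories are colimits of categories of zigzags and lax transformations between them. Such descriptions were known for 1-morphisms of $(\infty,1)$-categories (Riva–Rovelli) and of $(\infty,2)$-categories (Abellán). We also answer a question of Riva and Rovelli. Their higher zigzag construction is not universal for $n\ge 2$, whereas a variant that zigzags in only one direction is universal for every $n$.

## 1. Introduction

Throughout, *$n$-category* means $(\infty,n)$-category, *category* means $(\infty,1)$-category, and *$\omega$-category* means $(\infty,\infty)$-category with inductive equivalences. A cell *is a left adjoint* if it has a right adjoint. We write $D_m$ for the walking $m$-cell and $\otimes$ for the Gray tensor product.

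### 1.1 Previous results

Dawson, Paré and Pronk [DPP] constructed the 2-category obtained from an ordinary category by freely adjoining right adjoints; see also [CSZ]. There are two homotopical results.

* Riva and Rovelli [RR, Theorem 4.13, Corollary 4.14] give a zigzag model $\mathcal Z^2_+(X)$ for adjoining right adjoints to all morphisms of a 1-category $X$. For an $n$-category $X$ they construct an $(n+1)$-category $\mathcal Z^{n+1}_+(X)$, using zigzags in $n$ directions, in which all cells of $X$ have right adjoints. They leave open whether it is initial with this property.
* Abellán [Ab] adjoins adjoints to a chosen class of 1-morphisms in a 2-category. He identifies the hom-categories with fibres of free bifibrations, and spells out a zigzag formula when the input is a 1-category.

For cells of dimension at least 2 the universal object exists for formal reasons; see for instance [BV, Ma]. To our knowledge no formula for its hom-categories was known.

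### 1.2 New results

A *marking* of an $\omega$-category $X$ is a collection $W$ of cells of positive dimension that is invariant under equivalence, contains all identities, and is closed under composition of $m$-cells along $j$-cells for all $j<m$.

The left adjoints in any $\omega$-category form a marking. So a functor sends a collection of cells to left adjoints if and only if it does so for the marking they generate. Working with markings therefore loses no generality.

A *transformation* is a functor $\tau:K\otimes[1]\to X$. Its *component* at a cell $D_m\to K$ is the image of the top cell of $D_m\otimes[1]$, an $(m+1)$-cell of $X$. We call $\tau$ *marked* if all its components lie in $W$. The lax arrow $\omega$-category is defined by
$$\operatorname{Map}(K,\operatorname{Ar}X)=\operatorname{Map}(K\otimes[1],X).$$
The marked transformations define a sub-$\omega$-category $\operatorname{Ar}_WX\subset \operatorname{Ar}X$ (Lemma 3.2).

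Let $\mathcal I$ be the category of finite words $\sigma=\sigma_1\cdots\sigma_m$, $m\ge0$, in the letters $+$ and $-$. Its morphisms are the order-preserving and sign-preserving maps between the sets of positions. For objects $x,y$ of $X$, put
$$\operatorname{Zig}_\sigma(x,y)=\{x\}\times_XA_{\sigma_1}\times_X\cdots\times_XA_{\sigma_m}\times_X\{y\}.$$
Here $A_+=\operatorname{Ar}X$ has its source on the left, and $A_-=\operatorname{Ar}_WX$ has its source on the right.

The objects of $\operatorname{Zig}_\sigma(x,y)$ are the zigzags of shape $\sigma$ from $x$ to $y$ whose backward arrows lie in $W$. Its 1-cells are ladders of lax squares, and so on. Morphisms of $\mathcal I$ act by composing adjacent arrows and inserting identities.

**Theorem A.** *Let $X$ be an $\omega$-category with a marking $W$. There is an essentially surjective functor $i:X\to\mathcal H(X,W)$, natural in $(X,W)$, with the following properties.*

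1. *The hom-$\omega$-categories are*
$$\mathcal H(X,W)(x,y)\simeq\operatorname*{colim}_{\sigma\in\mathcal I}\operatorname{Zig}_\sigma(x,y),$$
*and composition is induced by concatenation of zigzags.*
2. *For every $\omega$-category $Y$, the map*
$$i^*:\operatorname{Map}(\mathcal H(X,W),Y)\to\operatorname{Map}(X,Y)$$
*is an equivalence onto the subspace of functors sending every cell of $W$ to a left adjoint.*

Only the first direction is ever reversed, yet cells of all dimensions acquire adjoints. Informally, a marked 2-cell $f\Rightarrow g$ between marked arrows, placed on a backward edge, gives a 2-cell $f^R\Rightarrow g^R$. The mate $g\Rightarrow f$ of this 2-cell supplies the new adjoint.

Write $\mathcal H(X)$ when all cells are marked. For an $(n+1)$-category $Y$, let $\tau_nY^{\mathrm{ladj}}$ be the largest sub-$n$-category all of whose positive-dimensional cells are left adjoints in $Y$.

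We use the following notation from [RR]. For $\mathbf t\in\Delta^n$, $w(\mathbf t)$ is the walking $\mathbf t$-cell. The functor $\mathbb L_j$ is Segalification in the $j$-th variable, and $R_1$ is the right adjoint enforcing globularity at height 1.

**Theorem B.** *Let $1\le n<\infty$.*

1. *The construction $\mathcal H$ restricts to a functor $\mathrm{Cat}_n\to\mathrm{Cat}_{n+1}$, which is left adjoint to $Y\mapsto\tau_nY^{\mathrm{ladj}}$. No proper sub-$\omega$-category of $\mathcal H(X)$ contains the cells of $X$, their right adjoints, and the units and counits.*
2. *For an $n$-category $X$, $\mathcal H(X)$ is the completion of the $(n+1)$-fold Segal space $\mathbb L_{n+1}\cdots\mathbb L_2R_1\mathbb L_1V$, where*
$$V_{a,\mathbf t}=\operatorname{Map}(w(\mathbf t)\otimes[a],X)\sqcup_{\operatorname{Map}(w(\mathbf t),X)}\operatorname{Map}(w(\mathbf t)\otimes[a]^{\mathrm{op}},X).$$
*For $n=1$ this Segal space is $\mathcal Z^2_+(X)$.*
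3. *For $n\ge2$, the construction $\mathcal Z^{n+1}_+(X)$ of [RR] is not initial among $(n+1)$-categories under $X$ in which the cells of $X$ are left adjoints. This fails already for $X=[1]$.*

The case $n=1$ of parts 1 and 2 is the main theorem of [RR], which our proof does not use. In §7 we also treat left adjoints, all adjoints, and $\mathbb E_k$-monoidal categories.

### 1.3 Method and sources

We form a category of zigzags internal to presheaves on Joyal's category $\Theta$. Sections 4 and 5 show that its Gray realization has the required universal property. Section 6 computes the homs of this realization.

The category $\mathcal I$ comes from the hammock localization of Dwyer and Kan [DK]; see also [AC]. The idea of gluing squares to their mirror images is from [RR]. Proposition 4.1 has precedents in [Ha2, Theorem 4.6], [JFS], [Ma] and [He, Proposition 3.5.1]. Proposition 5.1(a) and Theorem 6.1 are variants of Loubaton's effectivity theorem [Lo2]. We prove the versions we need.

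## 2. Background

Let $\mathcal P$ be the category of presheaves of spaces on $\Theta$. We identify spaces with constant presheaves. Write $\Sigma K$ for the suspension, which has objects $0,1$ and hom $K$ from $0$ to $1$. Write $[a;K]=\Sigma K\vee\dots\vee\Sigma K$, with $a$ summands. We use the following known results.

**(F1) Enrichment** [Re, GH, Ha1, Lo1]. The category $\mathrm{Cat}_\omega\subset\mathcal P$ consists of the complete Segal presheaves. The reflection $L:\mathcal P\to\mathrm{Cat}_\omega$ preserves finite products. Each $\mathrm{Cat}_n\subset\mathrm{Cat}_\omega$ is closed under limits and colimits. Gaunt strict $\omega$-categories embed fully faithfully in $\mathrm{Cat}_\omega$.

The formula $(N^{\mathrm{en}}Y)_a(K)=\operatorname{Map}([a;K],Y)$ identifies $\omega$-categories with the complete Segal objects $E$ in $\mathrm{Cat}_\omega$ for which $E_0$ is a space. Every Segal object in $\mathrm{Cat}_\omega$ with $E_0$ a space has a universal map to a complete one. This map is essentially surjective and an equivalence on homs.

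**(F2) Steiner's theory** [St, AM]. A *Steiner complex* will mean an augmented directed complex with a finite, unital, strongly loop-free basis. It presents a gaunt $\omega$-category, which we denote by the same letter. Functors between these are the chain maps that preserve the augmentation and are *positive*, meaning that they send basis elements to $\mathbb N$-combinations of basis elements. We extend the augmentation $\operatorname{aug}$ by zero in positive degrees.

A basis element $b$ of degree $m$ gives an $m$-cell $\langle b\rangle$, its *atom*. Every $m$-cell $c$ is an iterated composite of $m$-dimensional atoms and identities. For $m\ge1$, its top chain $c_m$ is additive under composition and vanishes exactly when $c$ is an identity.

Steiner complexes include the objects of $\Theta$. They are closed under the following operations.

* The tensor product, with $\partial(b\otimes c)=\partial b\otimes c+(-1)^{|b|}b\otimes\partial c$. The atom $\langle b\otimes c\rangle$ is the image of the top atom under $\langle b\rangle\otimes\langle c\rangle$.
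* The suspension, with basis $0,1,sb$ and $\partial(sb)=s\partial b+\operatorname{aug}(b)(1-0)$.
* The total dual $K^\circ$, which negates $\partial$ and reverses all cells.

The basis of $[a]$ consists of vertices $p_0,\dots,p_a$ and edges $e_1,\dots,e_a$. We write $e$ for the edge of $[1]$. The formulas above show that
$$\pi_{A,J}:\Sigma A\otimes J\to\Sigma(A\otimes J^\circ),\qquad sb\otimes c\mapsto s(b\otimes c),\quad r\otimes c\mapsto\operatorname{aug}(c)\,r\quad(r=0,1)$$
is a functor, natural in $A$ and $J$.

**(F3) The Gray product** [Ca]. There is a biclosed monoidal structure $\otimes$ on $\mathrm{Cat}_\omega$ for which the inclusion of Steiner complexes is monoidal. Both internal homs into an $n$-category are $n$-categories.

For a Steiner complex $K$, consider the map $K\otimes[1]\to\Sigma K$ given by $b\otimes e\mapsto sb$, and the map $\pi_{[0],K}:[1]\otimes K\to\Sigma K^\circ$. Each exhibits its target as the pushout in $\mathrm{Cat}_\omega$ that collapses the two ends of the cylinder to two points. For these *suspension formulas* see also [Lo1], [Ma] and [Ge, Proposition 3.23]. Conventions on the order of the factors vary; ours is fixed by (F2).

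Define $\operatorname{Lax}(K,Y)$ by
$$\operatorname{Map}(J,\operatorname{Lax}(K,Y))=\operatorname{Map}(K\otimes J,Y),$$
and let $Y^K$ be its underlying category.

If $T$ and $B$ are Steiner complexes, then $B^T$ is an ordinary category. Setting $h(t)=\tau(t\otimes e)$ identifies its morphisms $\tau:u\to v$ with the positive maps $h:T\to B$ of degree 1 such that
$$\delta h=v-u,\qquad\text{where }\ \delta h(t)=(-1)^{|t|}\big(\partial h(t)-h(\partial t)\big).\tag{2.1}$$
Composition is addition of the maps $h$.

**(F4) Adjunctions** [RV]. The map $\operatorname{Map}(\mathrm{Adj},Y)\to\operatorname{Map}([1],Y)$ is a monomorphism whose image consists of the left adjoints.

Applying this to iterated homs gives the same statement for $D_m\to\Sigma^{m-1}\mathrm{Adj}$ and left adjoint $m$-cells. Hence *a cell in a limit of $\omega$-categories is a left adjoint if and only if all its projections are.*

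This also shows that left adjoints form a marking. Closure under composition along $(m-1)$-cells is composition of adjunctions. Composition along lower cells is a functor out of a product of homs, so it preserves left adjoints.

The total dual preserves left adjoints: it exchanges units and counits.

**(F5) Squares** [LR, first theorem of the introduction]. For an $\omega$-category $D$, let $\operatorname{Sq}(D)_{a,b}=\operatorname{Map}([b]\otimes[a],D)$, with $a$ horizontal. This double category depends only on the underlying 2-category of $D$. For a category $C$ it equals $\operatorname{Map}([b]\times[a],C)$.

For a category $C$ and a double category $Q$, the restriction
$$\operatorname{Map}(\operatorname{Sq}(C),Q)\to\operatorname{Map}(C,Q_{0,\bullet})$$
is a monomorphism. Its image consists of the functors sending every arrow to a vertical arrow that has a companion.

**(F6) Fixed objects** [GH]. Segal spaces with a fixed space of objects $S$ are monadic over graphs, that is, over spaces mapping to $S\times S$. The forgetful functor preserves geometric realizations. The free Segal space on a graph is its path category.

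A superscript $-$ on a simplicial or bisimplicial object will mean reversal of the first simplicial direction. A superscript $+$ means no change.

**Lemma 2.1.** *Let $C$ be a category and $D$ an $\omega$-category. Restriction to $a=0$ gives a monomorphism*
$$\operatorname{Map}(\operatorname{Sq}(C)^\pm,\operatorname{Sq}(D))\to\operatorname{Map}(C,D).$$
*For the sign $+$ it is an equivalence. For the sign $-$ its image consists of the functors sending all arrows to left adjoints.*

*Proof.* Apply (F5) to $Q=\operatorname{Sq}(D)^\pm$. A square of $\operatorname{Sq}(D)$ is a 2-cell
$$\text{right}\circ\text{top}\Rightarrow\text{bottom}\circ\text{left}.$$
In $\operatorname{Sq}(D)$ every arrow is its own companion. A companion of $f:x\to y$ in $\operatorname{Sq}(D)^-$ is an arrow $g:y\to x$ with 2-cells $1\Rightarrow gf$ and $fg\Rightarrow1$. The two companion identities are the triangle identities. ∎

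## 3. The construction

### 3.1 Marked transformations

Fix a marking $W$ of $X$.

**Lemma 3.1.** *Let $B$ be a Steiner complex, $F:B\to X$ a functor, and $c$ an $m$-cell of $B$ with $m\ge 1$. If $F\langle b\rangle\in W$ for every basis element $b$ occurring in $c_m$, then $Fc\in W$.*

*Proof.* Write $c$ as a composite of $m$-dimensional atoms and identities. By additivity, the atoms used are those occurring in $c_m$. ∎

**Lemma 3.2.** *Let $K$ be a Steiner complex.*

1. *A transformation $\tau:K\otimes[1]\to X$ is marked if and only if $\tau\langle b\otimes e\rangle\in W$ for all basis elements $b$ of $K$.*
2. *The marked transformations form a wide subcategory $W^K\subset X^K$, functorially in $K$.*
3. *The presheaf $\operatorname{Ar}_WX$ is an $\omega$-category. It is an $n$-category if $X$ is.*

*Proof.* (1) The cell $\tau\langle b\otimes e\rangle$ is the component at $\langle b\rangle$. The component at an arbitrary $m$-cell $c$ is the image of a cell with top chain $c_m\otimes e$, so Lemma 3.1 applies.

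(2) The components of an identity transformation are identities. Given a composable pair $K\otimes[2]\to X$, the component of the composite at $c$ is the image of a cell with top chain $c_m\otimes e_1+c_m\otimes e_2$. Apply Lemma 3.1 again. Functoriality is clear from the definition.

(3) The presheaf $\operatorname{Ar}_WX$ is a subpresheaf of $\operatorname{Ar}X$. For $K\in\Theta$, part 1 shows that membership can be tested on the globes of the spine of $K$. This gives the Segal conditions. An invertible cell of $\operatorname{Ar}_WX$ is invertible in $\operatorname{Ar}X$, hence equivalent to the identity of its source, which lies in $\operatorname{Ar}_WX$. This gives completeness. The last assertion follows from (F3). ∎

Define Segal objects $N_WX\subset NX$ in $\mathcal P$ by
$$(NX)_a(K)=\operatorname{Map}([a],X^K)=\operatorname{Map}(K\otimes[a],X),\qquad (N_WX)_a(K)=\operatorname{Map}([a],W^K).$$
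Both are $X$ in degree 0. In degree 1 they are $\operatorname{Ar}X$ and $\operatorname{Ar}_WX$ respectively. Regard $X$ as a constant simplicial object, and form the pushout of Segal objects
$$Z=NX\sqcup_X(N_WX)^-.$$
Then $Z_0=X$, and the pushout is computed separately at each $K\in\Theta$.

### 3.2 Free products

Let $C^+$ and $C^-$ be Segal spaces with the same space of objects $S$. Let $C^+*C^-$ be their pushout under $S$. For a word $\sigma$ of length $m$, put
$$C_\sigma=C^{\sigma_1}_1\times_S\cdots\times_SC^{\sigma_m}_1.$$

To make this functorial, let $[m]^\pm\subset[m]$ be the wide subcategory generated by the edges $e_r$ with $\sigma_r=\pm$. Then $C_\sigma$ is the space of maps of triples
$$(\{0,\dots,m\},[m]^+,[m]^-)\to(S,C^+,C^-).$$
A morphism $\phi$ of $\mathcal I$ acts contravariantly on the source triples by $j\mapsto\#\{r:\phi(r)\le j\}$. This action preserves the endpoints.

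Since $[m]^+*[m]^-=[m]$, evaluation on the arrow $0\to m$ gives a cocone $C_\sigma\to(C^+*C^-)_1$ over $S\times S$. It is natural in the triple $(S,C^+,C^-)$.

**Lemma 3.3.**

1. *The map $\operatorname{colim}_{\sigma\in\mathcal I}C_\sigma\to(C^+*C^-)_1$ is an equivalence.*
2. *If $C^-$ is free on a graph $G$, then composition gives an equivalence*
$$\coprod_{m\ge0}C_1^+\times_S(G\times_SC^+_1)^{\times_Sm}\simeq(C^+*C^-)_1.$$

*Proof.* Fix $S$. By (F6), both sides of (1) preserve geometric realizations in the pair $(C^+,C^-)$, and both sides of (2) preserve them in $C^+$. Using bar resolutions, we may assume that $C^\pm$ is free on a graph $G^\pm$.

Then $C^+*C^-$ is free on $G^+\sqcup G^-$. Its space of arrows is $\coprod_{\sigma'}G_{\sigma'}$, where $G_{\sigma'}$ is the space of paths with sign pattern $\sigma'$.

The functor $\sigma\mapsto C_\sigma$ is $\coprod_{\sigma'}G_{\sigma'}\times\operatorname{Hom}_{\mathcal I}(\sigma',-)$. Its colimit is $\coprod_{\sigma'}G_{\sigma'}$, which proves (1). For (2), cut each path at its edges in $G^-$. ∎

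For a simplicial object $E$ of $\mathcal P$, write $E(x,y)\in\mathcal P$ for the fibre of $E_1\to E_0\times E_0$ over $(x,y)$. Apply Lemma 3.3(1) to $C^+=X^K$ and $C^-=(W^K)^{\mathrm{op}}$, naturally in $K$. Since colimits in $\mathcal P$ are universal, we obtain
$$Z(x,y)\simeq\operatorname*{colim}_{\sigma\in\mathcal I}\operatorname{Zig}_\sigma(x,y)\quad\text{in }\mathcal P.\tag{3.1}$$

### 3.3 Gray realization

The functor $N:\mathrm{Cat}_\omega\to\operatorname{Fun}(\Delta^{\mathrm{op}},\mathcal P)$ has a left adjoint $\operatorname{Gr}$. It sends the presheaf represented by $([a],K)$ to $K\otimes[a]$.

For a simplicial object $E$ of $\mathcal P$, let $S=E_0([0])$ and put
$$(RE)_a=E_a\times_{E_0^{a+1}}S^{a+1}.$$
The functor $R$ is right adjoint to the inclusion of the simplicial objects whose degree 0 part is a space. It preserves Segal objects, and $(RE)(x,y)=E(x,y)$.

**Lemma 3.4.** *Let $E$ be a Segal object of $\mathcal P$ with $E_0$ a space. Then $\operatorname{Gr}E$ is the completion of the Segal object $LE$, whose homs are $L(E(x,y))$. Moreover, $\operatorname{Gr}RNY\to Y$ is an equivalence for every $\omega$-category $Y$.*

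*Proof.* By the suspension formula and the Segal decomposition of $[a]$, collapsing each $K\otimes\{r\}\subset K\otimes[a]$ to a point gives $[a;K]$. The collapse maps are strict and natural in $[a]$ and $K$. Hence $RNY\simeq N^{\mathrm{en}}Y$.

The object $LE$ is Segal with the stated homs, because $L$ preserves colimits and finite products. Finally,
$$\operatorname{Map}(\operatorname{Gr}E,Y)\simeq\operatorname{Map}(E,RNY)\simeq\operatorname{Map}(LE,N^{\mathrm{en}}Y).$$
Both assertions now follow from (F1). ∎

**Definition 3.5.** Put $\mathcal H(X,W)=\operatorname{Gr}RZ$. Let $i$ be the functor $X\simeq\operatorname{Gr}RNX\to\operatorname{Gr}RZ$.

By Lemma 3.4 and (3.1), the functor $i$ is essentially surjective and Theorem A(1) holds. It remains to prove the universal property.

## 4. Adjoints of transformations

**Proposition 4.1.** *Let $K\in\Theta$. If all components of $\tau:K\otimes[1]\to Y$ are left adjoints, then $\tau$ is a left adjoint 1-cell of $\operatorname{Lax}(K,Y)$.*

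*Proof.* **Step 1: two commutative squares.** For an arrow $f:x\to y$, consider the commutative squares
$$\lambda_f:1_x\to f,\qquad \rho_f:f\to1_y$$
in $\operatorname{Lax}([1],Y)$. Their components at the two objects are $(1,f)$ and $(f,1)$ respectively. We claim that both are left adjoints if $f$ is.

By (F4) we may take $Y=\mathrm{Adj}$, with its adjunction $(f,g,\eta,\varepsilon)$. Then $\operatorname{Lax}([1],Y)$ is the following strict 2-category. A 1-cell $u\to v$ is a triple $(t_0,t_1,\alpha:vt_0\Rightarrow t_1u)$. A 2-cell from it to $(t_0',t_1',\alpha')$ is a pair $m_r:t_r\Rightarrow t'_r$ such that
$$\alpha'\circ vm_0=m_1u\circ\alpha.$$
The adjunctions are as follows.

| left adjoint | right adjoint | unit | counit |
|---|---|---|---|
| $\lambda_f=(1,f,1)$ | $(1,g,\eta)$ | $(1,\eta)$ | $(1,\varepsilon)$ |
| $\rho_f=(f,1,1)$ | $(g,1,\varepsilon)$ | $(\eta,1)$ | $(\varepsilon,1)$ |

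For each of the four pairs, the 2-cell condition is either trivial or the identity $\varepsilon f\circ f\eta=1$. The triangle identities hold componentwise.

**Step 2: factoring $\tau$.** The object $K$ is a colimit of globes, and $\operatorname{Lax}(-,Y)$ takes colimits to limits. By (F4) we may assume $K=D_k$. We use induction on $k$, for all $Y$ at once. The case $k=0$ is trivial, so let $K=\Sigma A$ with $A=D_{k-1}$.

The identity of $K\otimes[1]$ is a morphism $u\to v$ of $(K\otimes[1])^K$. In the notation of (2.1) it is $h(t)=t\otimes e$. Let $f_0=h(0)$ and $f_1=h(1)$ be its values at the two vertices of $K$.

Write $h=h'+h''+h'''$, where $h'$ is supported on the vertex $1$, $h''$ on the elements $sb$, and $h'''$ on the vertex $0$. Put $u'=u+\delta h'$ and $v'=v-\delta h'''$. Both chain maps send the vertex $0$ to $u(0)$ and the vertex $1$ to $v(1)$, and
$$u'(sb)=u(sb)+\operatorname{aug}(b)f_1,\qquad v'(sb)=v(sb)+\operatorname{aug}(b)f_0.$$
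They are therefore functors, and $h$ factors as
$$u\xrightarrow{h'}u'\xrightarrow{h''}v'\xrightarrow{h'''}v.$$
Postcomposing with $\tau$ gives a factorization $\tau=\tau'''\tau''\tau'$ in $\operatorname{Lax}(K,Y)$. We show that each factor is a left adjoint.

**Step 3: the outer factors.** On $K\vee[1]$, consider the transformation that is the identity of $u$ on $K$ and is $\lambda_{f_1}$ on $[1]$. Its restriction along the whiskering functor $K\to K\vee[1]$ is $h'$.

After postcomposition with $\tau$, it becomes a 1-cell of
$$\operatorname{Lax}(K\vee[1],Y)=\operatorname{Lax}(K,Y)\times_Y\operatorname{Lax}([1],Y).$$
Its two projections are an identity and $\lambda_{\tau(f_1)}$. It is a left adjoint by Step 1 and (F4). Hence so is its restriction $\tau'$.

The same argument, with $[1]\vee K$, the square $\rho_{f_0}$ and the identity of $v$, applies to $\tau'''$.

**Step 4: the middle factor.** Let $x=\tau u(0)$ and $y=\tau v(1)$. The maps $\pi_{A,J}$, for $J\in\Theta$, induce a functor
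$$\pi^*:\operatorname{Lax}(A,Y(x,y))^\circ\to\operatorname{Lax}(\Sigma A,Y).$$

Since $h''$ vanishes on vertices, the corresponding functor $\Sigma A\otimes[1]\to K\otimes[1]$ factors through $\pi_{A,[1]}$. The factorization is given by
$$s(b\otimes p_0)\mapsto u'(sb),\qquad s(b\otimes p_1)\mapsto v'(sb),\qquad s(b\otimes e)\mapsto sb\otimes e.$$
Thus $\tau''=\pi^*\bar\tau$ for a transformation $\bar\tau:A\otimes[1]^\circ\to Y(x,y)$.

As a cell of $Y$, the component of $\bar\tau$ at $\langle b\rangle$ is the image under $\tau$ of a cell with top chain $sb\otimes e$. Apply Lemmas 3.1 and 3.2(1) to the marking by left adjoints. They show that all components of $\bar\tau$ are left adjoints.

By induction, $\bar\tau$ is a left adjoint. The total dual and $\pi^*$ preserve left adjoints, so $\tau''$ is one too. ∎

**Corollary 4.2.** *A functor $F:X\to Y$ sends $W$ to left adjoints if and only if, for every $K\in\Theta$, it sends all arrows of $W^K$ to left adjoints in $\operatorname{Lax}(K,Y)$.*

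*Proof.* The forward implication is Proposition 4.1.

For the converse, let $\square^m=[1]^{\otimes m}$. Define $\kappa_m:\square^m\to D_m$ by $\kappa_1=\mathrm{id}$ and
$$\kappa_{m+1}:[1]\otimes\square^m\xrightarrow{1\otimes\kappa_m}[1]\otimes D_m\xrightarrow{\pi}\Sigma D_m^\circ\cong D_{m+1}.$$

We claim that an $m$-cell $c$ of any $Y$ is a left adjoint if and only if $c\kappa_m$ is a left adjoint 1-cell of $\operatorname{Lax}(\square^{m-1},Y)$. This is trivial for $m=1$. The second suspension formula gives
$$Y(x,y)^\circ\simeq\operatorname{Lax}([1],Y)\times_{Y\times Y}\{(x,y)\}.$$
By (F4), an $(m+1)$-cell $c$ of $Y$ is therefore a left adjoint if and only if the corresponding $m$-cell $c^\flat$ of $\operatorname{Lax}([1],Y)$ is. Under the equivalence
$$\operatorname{Lax}(\square^{m-1},\operatorname{Lax}([1],Y))\simeq\operatorname{Lax}(\square^m,Y),$$
the 1-cell $c^\flat\kappa_m$ corresponds to $c\kappa_{m+1}$. The claim follows by induction.

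A second induction shows that $\kappa_m$ kills the basis element $b_1\otimes\dots\otimes b_{m-1}\otimes e$ unless every $b_r$ is $e$. It sends the remaining element to the top generator. So if $c\in W$ is an $m$-cell, the transformation $c\kappa_m$ is marked, by Lemma 3.2(1).

Its restriction along each $K\to\square^{m-1}$, with $K\in\Theta$, is marked too. By hypothesis, $F$ sends all these restrictions to left adjoints. Since $\square^{m-1}$ is the colimit of these $K$, (F4) shows that $Fc\kappa_m$ is a left adjoint. By the claim, so is $Fc$. ∎

## 5. The universal property of $\operatorname{Gr}Z$

**Proposition 5.1.** *Evaluation in simplicial degree 0 gives:*

(a) *an equivalence $\operatorname{Map}(NX,NY)\to\operatorname{Map}(X,Y)$;*

(b) *an equivalence from $\operatorname{Map}((N_WX)^-,NY)$ to the space of functors $X\to Y$ sending $W$ to left adjoints.*

*Proof.* We treat $(N_WX)^\pm$ for both signs at once. Part (a) is the case of the sign $+$ with all cells marked. The idea is to introduce a second simplicial direction, so that Lemma 2.1 applies.

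For a simplicial object $E$ of $\mathcal P$ and $K\in\Theta$, put
$$\widetilde E(K)_{a,b}=\operatorname{Map}_{\mathcal P}(K\otimes[b],E_a).$$
Then $\widetilde E(K)_{a,0}=E_a(K)$, and $\widetilde{NY}(K)=\operatorname{Sq}(\operatorname{Lax}(K,Y))$.

*Claim.* The map $\operatorname{Sq}(W^K)\to\operatorname{Sq}(\operatorname{Lax}(K,X))=\widetilde{NX}(K)$ lands in the subobject $\widetilde{N_WX}(K)$.

It suffices to treat $a=1$. Given a functor $[b]\times[1]\to W^K$, we must show that the transformation
$$(K\otimes[b])\otimes[1]\to K\otimes([b]\times[1])\to X$$
is marked. We use Lemma 3.2(1). Let $k$ be a basis element of $K$ of degree $m$.

The atoms $\langle k\otimes p_r\otimes e\rangle$ go to $W$ by assumption. The image of $\langle k\otimes e_r\otimes e\rangle$ is an $(m+2)$-cell that factors through
$$D_m\otimes([1]\times[1])=(D_m\otimes[2])\sqcup_{D_m\otimes[1]}(D_m\otimes[2]).$$
This pushout is an $(m+1)$-category. So that cell is an identity and lies in $W$. This proves the claim.

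Let $M$ be the space of maps $\operatorname{Sq}(W^K)^\pm\to\operatorname{Sq}(\operatorname{Lax}(K,Y))$ natural in $K\in\Theta$. By the claim, sending $\mu$ to the restriction of $\widetilde\mu$ defines a map
$$\Phi:\operatorname{Map}((N_WX)^\pm,NY)\to M.$$
Restriction to $b=0$ and to $a=0$ defines maps
$$r_h:M\to\operatorname{Map}((N_WX)^\pm,NY),\qquad r_v:M\to\operatorname{Map}(N_WX,NY).$$
By construction we have, naturally in $\mu$,
$$r_h\Phi(\mu)\simeq\mu,\qquad r_v\Phi(\mu)\simeq N(\mu_0)|_{N_WX}.\tag{5.1}$$

By the end formula for natural transformations, $r_v$ is a limit, indexed by the arrows $K'\to K$ of $\Theta$, of the maps
$$\operatorname{Map}\big(\operatorname{Sq}(W^K)^\pm,\operatorname{Sq}(\operatorname{Lax}(K',Y))\big)\to\operatorname{Map}\big(W^K,\operatorname{Lax}(K',Y)\big).$$
So Lemma 2.1 shows that $r_v$ is a monomorphism. For the sign $+$ it is an equivalence. For the sign $-$ its image consists of the natural families $W^K\to\operatorname{Lax}(K,Y)$ that send all arrows to left adjoints.

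Let $M'\subset\operatorname{Map}(X,Y)$ consist of the functors $F$ for which $NF|_{N_WX}$ lies in the image of $r_v$. For the sign $+$ this is every functor. For the sign $-$, Corollary 4.2 shows that it consists of the functors sending $W$ to left adjoints.

By (5.1), evaluation in degree 0 lands in $M'$. Define a map in the other direction by
$$s(F)=r_h\,r_v^{-1}\big(NF|_{N_WX}\big).$$
Then $s(\mu_0)\simeq\mu$ by (5.1). Also $s(F)_0\simeq F$, because both are the restriction of $r_v^{-1}(NF|_{N_WX})$ to $a=b=0$. These equivalences are natural in $\mu$ and $F$, so $s$ is inverse to evaluation. ∎

Since $NY$ is a Segal object,
$$\operatorname{Map}(\operatorname{Gr}Z,Y)\simeq\operatorname{Map}(NX,NY)\times_{\operatorname{Map}(X,Y)}\operatorname{Map}((N_WX)^-,NY).$$
Proposition 5.1 therefore gives the following.

**Corollary 5.2.** *The functor $X\simeq\operatorname{Gr}NX\to\operatorname{Gr}Z$ has the universal property of Theorem A(2).*

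## 6. The homs of a Gray realization

**Theorem 6.1.** *Let $X$ be an $\omega$-category, $E$ a Segal object of $\mathcal P$, and $NX\to E$ a map that is an equivalence in degree 0. Then*
$$\psi:\operatorname{Gr}RE\to\operatorname{Gr}E$$
*is an equivalence.*

We check this on free objects by a calculation with chain complexes. The general case then follows formally.

**Lemma 6.2.** *Let $T,K\in\Theta$, let $x,y$ be objects of $K$, and let $0\le i,j\le a$. Write $\bar x,\bar y:T\to K$ for the constant functors.*

*If $i>j$, there is no morphism $\bar x\otimes p_i\to\bar y\otimes p_j$ in $(K\otimes[a])^T$. If $i\le j$, such morphisms correspond bijectively to chains*
$$\bar x\xrightarrow{h_i}u_{i+1}\xrightarrow{h_{i+1}}\cdots\longrightarrow u_j\xrightarrow{h_j}\bar y$$
*in $K^T$. The chain corresponds to the morphism*
$$\sum_{r=i}^jh_r\otimes p_r+\sum_{r=i+1}^ju_r\otimes e_r.$$

*Proof.* We first note that a positive cycle $z$ of positive degree in a Steiner complex is zero. Suppose not. Choose a basis element $b$ in its support that is maximal for the partial order given by strong loop-freeness. By unitality, the positive part $\partial^+b$ of $\partial b$ contains some basis element $c$. Since $\partial z=0$, the element $c$ occurs in $\partial^-b'$ for some $b'$ in the support. Then $b<c<b'$, a contradiction.

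A positive map $g:T\to K\otimes[a]$ of degree 1 can be written uniquely as
$$g=\sum_{r=0}^ah_r\otimes p_r+\sum_{r=1}^au_r\otimes e_r,$$
where $h_r$ and $u_r$ are positive maps $T\to K$ of degrees 1 and 0. Put $u_0=u_{a+1}=0$.

Compare coefficients in the equation $\delta g=\bar y\otimes p_j-\bar x\otimes p_i$. The coefficient of $e_r$ says that $u_r$ is a chain map. The coefficient of $p_r$ says that
$$\delta h_r+u_r-u_{r+1}=\mathbf 1_{r=j}\,\bar y-\mathbf 1_{r=i}\,\bar x.\tag{6.1}$$
Evaluating at a vertex $t$ of $T$ and applying the augmentation gives
$$\operatorname{aug}u_r(t)=\mathbf 1_{i<r}-\mathbf 1_{j<r}.$$
Positivity forces $i\le j$. For $i<r\le j$, the map $u_r$ preserves the augmentation, so it is a functor.

For all other $r$, the map $u_r$ vanishes in degree 0. If it vanishes in degree $d-1$, then its values on basis elements of degree $d$ are positive cycles, hence zero. So $u_r=0$.

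For $r<i$ or $r>j$, equation (6.1) now reads $\delta h_r=0$. The same induction gives $h_r=0$. The remaining equations (6.1) say exactly that $h_i,\dots,h_j$ form a chain as in the statement. ∎

*Proof of Theorem 6.1.* Let $\mathcal A$ be the category of pairs $(X,\,NX\to E)$ as in the statement. Define $U:\mathcal A\to\operatorname{Fun}(\Delta^{\mathrm{op}},\mathcal P)$ by $U(X,E)=E$. Put $G_0=\operatorname{Gr}RU$ and $G_1=\operatorname{Gr}U$. Then $\psi:G_0\to G_1$ is a natural transformation.

**Step 1: free objects.** For $\gamma=([a],K)\in\Delta\times\Theta$, let $y_\gamma$ be the representable presheaf. It is a Segal object of $\mathcal P$, and its degree 0 part is the $\omega$-category $X_\gamma=\coprod_{r=0}^aK$. Form the pushout of Segal objects
$$E_\gamma=NX_\gamma\sqcup_{X_\gamma}y_\gamma,$$
and put $F(\gamma)=(X_\gamma,E_\gamma)\in\mathcal A$. For any $(X,E)\in\mathcal A$,
$$\operatorname{Map}(F(\gamma),(X,E))\simeq\operatorname{Map}(X_\gamma,X)\times_{\operatorname{Map}(X_\gamma,E_0)}E_a(K)\simeq E_a(K).\tag{6.2}$$
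By the Yoneda lemma, $F$ is a functor $\Delta\times\Theta\to\mathcal A$, and the maps $y_\gamma\to UF(\gamma)$ are natural in $\gamma$.

By Proposition 5.1(a), $\operatorname{Gr}$ inverts $X_\gamma\to NX_\gamma$. Hence
$$K\otimes[a]=\operatorname{Gr}y_\gamma\xrightarrow{\ \simeq\ }\operatorname{Gr}E_\gamma.\tag{6.3}$$
The inverse of (6.3) is adjoint to a map $\theta:E_\gamma\to N(K\otimes[a])$. On $y_\gamma$ this map is the unit. On $NX_\gamma$ it is induced by the inclusion $X_\gamma\to K\otimes[a]$, again by Proposition 5.1(a).

We claim that $R\theta$ is an equivalence. It is a bijection in degree 0, so it suffices to compare homs at each $T\in\Theta$.

The Segal space $E_\gamma(T)$ is obtained from $\coprod_{r=0}^aK^T$ by freely adjoining an arrow $(u,r-1)\to(u,r)$ for each functor $u:T\to K$ and each $1\le r\le a$. By Lemma 3.3(2), its space of morphisms $(\bar x,i)\to(\bar y,j)$ is empty if $i>j$. Otherwise it is the set of chains in Lemma 6.2.

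The map $\theta$ sends a morphism $h$ in the $r$-th copy of $K^T$ to $h\otimes p_r$. It sends an adjoined arrow to $u\otimes e_r$. Composition is addition, so $\theta$ induces the bijection of Lemma 6.2. This proves the claim.

The composite $\operatorname{Gr}RE_\gamma\xrightarrow{\psi}\operatorname{Gr}E_\gamma\simeq K\otimes[a]$ equals
$$\operatorname{Gr}RE_\gamma\xrightarrow{\operatorname{Gr}R\theta}\operatorname{Gr}RN(K\otimes[a])\longrightarrow K\otimes[a].$$
This is an equivalence by the claim and Lemma 3.4. So $\psi$ is an equivalence at every $F(\gamma)$.

**Step 2: a natural section of $\psi$.** For a functor $G:\mathcal A\to\mathrm{Cat}_\omega$, let $\widehat G$ be the left Kan extension of $GF$ along $F$. Thus
$$\widehat G(A)=\operatorname*{colim}_{F(\gamma)\to A}GF(\gamma).$$
There is a counit $\widehat G\to G$, natural in $G$.

By (6.2), the indexing category is the category of elements of the presheaf $UA$. Since $\operatorname{Gr}$ preserves colimits, (6.3) shows that $\widehat G_1\to G_1$ is an equivalence. By Step 1, $\widehat\psi:\widehat G_0\to\widehat G_1$ is an equivalence. The composite
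$$\varphi:G_1\simeq\widehat G_1\simeq\widehat G_0\longrightarrow G_0$$
is therefore a natural transformation with $\psi\varphi\simeq\mathrm{id}$.

**Step 3: the section is invertible.** Let $A=(X,E)$, and let $S$ be the space of objects of $X$. The degree 0 part of $NS$ is the space $S$, so the map $NS\to NX\to E$ lifts to $RE$. This gives an object $A'=(S,RE)$ of $\mathcal A$ and a morphism $\iota:A'\to A$.

Since $R$ is idempotent, both $G_0(\iota)$ and $\psi_{A'}$ are equivalences. Hence $\varphi_{A'}$ is an equivalence. By naturality,
$$\varphi_A\circ G_1(\iota)\simeq G_0(\iota)\circ\varphi_{A'},$$
and the right side is an equivalence. So $\varphi_A$ has a right inverse. It also has the left inverse $\psi_A$. Therefore $\varphi_A$ and $\psi_A$ are equivalences. ∎

## 7. Proofs of the main theorems

*Proof of Theorem A.* Essential surjectivity and part 1 were proved in §3, and the construction is natural in $(X,W)$. Theorem 6.1, applied to $NX\to Z$, gives an equivalence
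$$\mathcal H(X,W)=\operatorname{Gr}RZ\simeq\operatorname{Gr}Z$$
under $X$. Part 2 follows from Corollary 5.2. ∎

Suppose $W$ is generated by cells $c:D_{m_c}\to X$. Comparing universal properties by means of (F4), we obtain
$$\mathcal H(X,W)\simeq X\sqcup_{\coprod_cD_{m_c}}\coprod_c\Sigma^{m_c-1}\mathrm{Adj}.\tag{7.1}$$

*Proof of Theorem B.* (1) If $X$ is an $n$-category, then $\mathcal H(X)$ is an $(n+1)$-category by (7.1).

Let $\tau_nY$ be the underlying $n$-category of $Y$. Consider the maps $K\to\tau_nY$, with $K\in\Theta$, that send all positive-dimensional cells to left adjoints of $Y$. By Lemma 3.1 and the argument of Lemma 3.2(3), they form a sub-$n$-category. This is $\tau_nY^{\mathrm{ladj}}$. Theorem A(2) now reads
$$\operatorname{Map}(\mathcal H(X),Y)\simeq\operatorname{Map}(X,\tau_nY^{\mathrm{ladj}}).$$

Suppose a sub-$\omega$-category $H'\subset\mathcal H(X)$ contains the cells of $X$ and their adjunction data. Then $X\to H'$ extends to $\mathcal H(X)\to H'$. By uniqueness of extensions, this is a section of the inclusion. So $H'=\mathcal H(X)$.

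(2) Here $w:\Delta^n\to\Theta$ is given by $w(t_1,\dots,t_n)=[t_1;w(t_2,\dots,t_n)]$. By construction, $R_1\mathbb L_1V=w^*RZ$. This multisimplicial space is globular, and it is Segal in the first variable.

If a globular multisimplicial space is Segal in its first $j-1$ variables, then applying $\mathbb L_j$ gives a globular one that is Segal in the first $j$ variables [BS, Lemma 2.15]. So $\mathbb L_{n+1}\cdots\mathbb L_2w^*RZ$ is an $(n+1)$-fold Segal space. It has the same maps into any $(n+1)$-fold Segal space as $w^*RZ$ does.

The functor $w^*$ identifies $n$-categories with complete $n$-fold Segal spaces [Ha1], and it preserves colimits of presheaves. Hence
$$\operatorname{Map}(P,B)\simeq\operatorname{Map}(w^*P,w^*B)$$
whenever $B$ is an $n$-category and $P$ is a colimit in $\mathcal P$ of $n$-categories. Each $(RZ)_a$ is such a colimit, by (3.1), Lemma 3.2(3) and the Segal condition. So for every $(n+1)$-category $Y$,
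$$\operatorname{Map}(w^*RZ,w^*N^{\mathrm{en}}Y)\simeq\operatorname{Map}(RZ,N^{\mathrm{en}}Y)\simeq\operatorname{Map}(\mathcal H(X),Y).$$
The object $w^*N^{\mathrm{en}}Y$ is the complete $(n+1)$-fold Segal space of $Y$. This identifies the completion with $\mathcal H(X)$.

For $n=1$ we have $\operatorname{Map}([t]\otimes[a],X)=\operatorname{Map}([a]\times[t],X)$. So $V$ is the bisimplicial space $Z^2_+(X)$ of [RR]. Their last globularization $R_2$ is the identity, and hence $\mathbb L_2R_1\mathbb L_1V=\mathcal Z^2_+(X)$.

(3) Let $n\ge2$, and let $f$ be the arrow of $[1]$. By [RR, Corollary 5.5], the reversed arrow $f^\leftarrow$ is both a right and a left adjoint of $f$ in $\mathcal Z^{n+1}_+([1])$. In particular there is a 2-cell $f^\leftarrow f\Rightarrow1_0$. Concretely, it is the mirror image of the unit in the second direction.

Initiality would give a functor $\mathcal Z^{n+1}_+([1])\to\mathrm{Adj}$ under $[1]$. This functor would send $f^\leftarrow$ to the right adjoint $g$, and so produce a 2-cell $gf\Rightarrow1_0$. But $\mathrm{Adj}(0,0)$ is the category of finite ordinals, in which $1_0$ is the empty ordinal and $gf$ is the one-element ordinal. No such 2-cell exists. ∎

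**Corollary 7.1.**

1. *Choose "left" or "right" separately in each dimension. Conjugating $\mathcal H$ by a suitable duality freely adjoins adjoints of the chosen kinds to the cells of $W$.*
2. *Let $X_0$ be an $n$-category, with $n<\infty$. Obtain $X_{j+1}$ from $X_j$ by adjoining adjoints to all cells of dimensions $1,\dots,n-1$, using right adjoints for even $j$ and left adjoints for odd $j$. Then $\operatorname{colim}_jX_j$ is the free $n$-category with adjoints on $X_0$.*
3. *Let $A$ be an $\mathbb E_k$-monoidal $\omega$-category, with $1\le k<\infty$. Let $W_0$ be a collection of objects and cells of $A$, and let $W$ be the marking they generate in the delooping $B^kA$. Then $\Omega^k\mathcal H(B^kA,W)$ is the initial $\mathbb E_k$-monoidal $\omega$-category under $A$ in which the members of $W_0$ have right duals or right adjoints.*

*Proof.* (1) Reverse the cells whose dimensions lie in a set $J$. This exchanges left and right adjoints among $m$-cells precisely when exactly one of $m$ and $m+1$ lies in $J$. Choosing $J$ recursively realizes any pattern.

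(2) Each $X_j$ is an $n$-category by (7.1). Globes are compact, so every cell of the colimit comes from some $X_j$. If its dimension lies between $1$ and $n-1$, it has both adjoints in $X_{j+2}$. If $Y$ is an $n$-category with adjoints, then every map $\operatorname{Map}(X_{j+1},Y)\to\operatorname{Map}(X_j,Y)$ is an equivalence.

(3) The functor $B^k$ into pointed $\omega$-categories is fully faithful, with right adjoint $\Omega^k$ [GH, §6.3]. Under it, right duals correspond to right adjoints of $k$-cells.

Put $H=\mathcal H(B^kA,W)$. The functor $B^kA\to B^k\Omega^kH$ sends $W$ to left adjoints, so it extends to $H$. By uniqueness, this extension is a section of the counit $B^k\Omega^kH\to H$.

The image of $B^k$ is closed under retracts, so $H\simeq B^k\Omega^kH$. The claim now follows from Theorem A(2), applied to targets of the form $B^kA'$. ∎
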